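\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\adj}{\operatorname{adj}}

\title{Irreducible Multi-Component Extension of the ABS Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every equation in the Adler--Bobenko--Suris list and every $N\geq3$ we construct an autonomous rational $N$-component quadrilateral system that is consistent around the cube. Several scalar steps are fused into one edge, and the Lax matrix of this edge is recovered from its end points by linear interpolation. The systems have B\"acklund transformations and $2\times2$ Lax pairs. Unlike the extensions obtained from the cyclic group, they cannot be decoupled, or even made block triangular, by any point transformation, including non-autonomous and locally defined ones.
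\end{abstract}

\section{Introduction}

Consistency around the cube (CAC) \cite{BS,NW} is a standard notion of integrability for quadrilateral lattice equations. It supplies both a B\"acklund transformation (BT) and a Lax pair \cite{BS,Nij}. The scalar affine linear CAC equations with D4 symmetry and the tetrahedron property make up the list of Adler, Bobenko and Suris (ABS) \cite{ABS}.

Several members of the list have coupled multi-component relatives. There are non-commutative versions of Q$1^0$ and H1 \cite{BS2,FNC}, the lattice Gel'fand--Dikii hierarchy and its $\Z_N$-graded variants \cite{ALN,FX,NPCQ}, and the $n$-component equations of Kels \cite{Kels}, whose consistency was checked numerically for small $n$. Kassotakis et al.\ \cite{KNPT} attach systems in edge variables to the ABS equations and obtain two-component vertex systems from some of them. For Q4, Delice, Nijhoff and Yoo-Kong \cite{DNY} give a higher rank Lax scheme, which in rank three leads to a coupled system in implicit three-leg form.

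A method that treats the whole list for every $N$ was given by Zhang, van der Kamp and Zhang \cite{ZKZ}, building on \cite{Atk,FZZ}. Their $N[a,b]$ extension consists of $N$ copies of a scalar equation, relabelled by
\[
u_i(n,m)\to u_{i+an+bm \bmod N}(n,m).
\]
It is autonomous and CAC. As they point out, it is also trivial, because undoing the relabelling separates the copies.

Here we remove this limitation for the ABS equations. For each of them and each $N\geq3$ we construct an autonomous system
\[
\wth U=F\big(U,\wt U,\wh U;\p,\q\big),\qquad U\in\C^N,
\]
which can be solved rationally for each of its four fields, imposes no constraints on edges, and is CAC (Theorem~\ref{T1}). It has no closed subsystem in any local holomorphic coordinates, even if these are chosen separately at each vertex (Theorem~\ref{T3}). We know of no earlier construction with these properties that covers the list, and in particular Q4.

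The field $U$ collects a scalar solution and some of its B\"acklund transforms. One edge consists of $\lfloor N/2\rfloor+1$ scalar steps whose individual parameters are unknowns. Multiplying Lax matrices to get larger ones is the idea of fusion \cite{KRS}. The resulting maps on edges are refactorisations of the kind studied by Odesskii \cite{Ode} for matrix polynomials and theta functions, see also \cite{KP}. Interpolation has been used to build Lax pairs for Painlev\'e equations \cite{Yam}. Our contribution is the passage from these edge maps to a birational system on vertices, uniformly for the list, and the proof that this system is irreducible.

Section~\ref{s2} contains the construction, the Lax pairs, examples and the statement on decoupling. First integrals and solutions are treated in Section~\ref{s3}, and Section~\ref{s4} discusses the scope of the results. The two longer proofs are in the appendices.

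\section{Irreducible extension of the ABS equations}\label{s2}

\subsection{Scalar equations}

We work over $\C$. Put $\gamma=\alpha-\beta$ and
\[
A=u\wt u+\wh u\wth u,\qquad B=u\wh u+\wt u\wth u,\qquad C=u\wth u+\wt u\wh u,\qquad S=u+\wt u+\wh u+\wth u .
\]
The table gives the ABS polynomials $Q\big(u,\wt u,\wh u,\wth u;\alpha,\beta\big)$ in additive parameters, together with a function $D$ used below.
\[
\begin{array}{lll}
 & Q & D(\alpha,\beta)\\ \hline
\text{Q4} & a_1A-a_2B-a_3C+a_4\big(1+u\wt u\wh u\wth u\big) & \vartheta(\beta)\vartheta(\gamma)\\
\text{Q3}^\delta & A\sin\alpha-B\sin\beta-C\sin\gamma+\delta\sin\alpha\sin\beta\sin\gamma & \sin\beta\sin\gamma\\
\text{Q2} & \alpha A-\beta B-\gamma C+\alpha\beta\gamma(S-\alpha^2+\alpha\beta-\beta^2) & \beta\gamma\\
\text{Q1}^\delta & \alpha A-\beta B-\gamma C+\delta\alpha\beta\gamma & \beta\gamma\\
\text{H3}^\delta & e^{i\alpha}A-e^{i\beta}B-\delta(e^{2i\alpha}-e^{2i\beta}) & e^{2i\alpha}-e^{2i\beta}\\
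\text{H2} & A-B-\gamma(S+\alpha+\beta) & \gamma\\
\text{H1} & A-B-\gamma & \gamma
\end{array}
\]
Here $\delta\in\{0,1\}$, the $\theta_j$ are the Jacobi theta functions with quasi-periods $\pi$ and $\pi\tau$, $\vartheta=\theta_1\theta_4$, and
\begin{alignat*}{2}
a_1&=\theta_1(\alpha)\theta_4(\beta)\theta_4(\gamma),\qquad& a_2&=\theta_4(\alpha)\theta_1(\beta)\theta_4(\gamma),\\
a_3&=\theta_4(\alpha)\theta_4(\beta)\theta_1(\gamma),& a_4&=\theta_1(\alpha)\theta_1(\beta)\theta_1(\gamma).
\end{alignat*}
Division by $\theta_4(\alpha)\theta_4(\beta)\theta_4(\gamma)$ gives the Jacobi form of Q4 \cite{Hie}. Equations A$1^\delta$ and A2 are Q$1^\delta$ and Q$3^0$ with $\wt u,\wh u$ replaced by their negatives and their reciprocals, respectively, and denominators cleared. They have the same $D$.

Write $\vec x=(x,1)^{\rm T}$ and $x^\perp=(1,-x)$, and let $X[x]$ be the M\"obius action of a matrix $X$. The Lax matrix is defined by
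\[
y^\perp L(u,x;\alpha,\lambda)\,\vec v=Q(u,x,v,y;\alpha,\lambda).
\]
It satisfies
\begin{gather}
\det L(u,x;\alpha,\lambda)=h(u,x;\alpha)D(\alpha,\lambda),\qquad L(u,x;\alpha,\alpha)=c(\alpha)\,\vec u\,x^\perp,\label{det}\\
L(x,u;\alpha,\lambda)=-\adj L(u,x;\alpha,\lambda),\label{rev}
\end{gather}
where $h\not\equiv0$ and $c\neq0$ for generic $\alpha$. The first identity is the factorisation of the edge biquadratic \cite{ABS}. The second holds because $Q$ is a multiple of $A-B=\big(u-\wth u\big)(\wt u-\wh u)$ at $\beta=\alpha$. The third is D4 symmetry.

The symbol $\simeq$ denotes equality up to a non-zero factor \emph{independent of $\lambda$}. On a generic solution of $Q=0$,
\begin{equation}\label{zc}
L\big(\wt u,\wth u;\beta,\lambda\big)L(u,\wt u;\alpha,\lambda)\simeq L\big(\wh u,\wth u;\alpha,\lambda\big)L(u,\wh u;\beta,\lambda).
\end{equation}
Indeed, the two sides are proportional by CAC, and by \eqref{det} the square of the factor does not depend on $\lambda$.

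\subsection{Chains}

A \emph{chain} of length $\ell\geq2$ from $u$ to $u'$ consists of values $x_0=u,x_1,\dots,x_\ell=u'$ and parameters $\alpha=(\alpha_1,\dots,\alpha_\ell)$. Its matrix is
\[
\varphi(\lambda)=L(x_{\ell-1},x_\ell;\alpha_\ell,\lambda)\cdots L(x_0,x_1;\alpha_1,\lambda).
\]
CAC implies consistency in every dimension. So a generic chain is a monotone path in a unique solution of $Q=0$ on the $\ell$-cube whose $j$th direction carries $\alpha_j$. Let $w_j$ and $w_j^*$ be the neighbours of $u$ and $u'$ in direction $j$. In particular $w_1=x_1$ and $w_\ell^*=x_{\ell-1}$. For fixed generic $\alpha$, the tuples $(x_0,\dots,x_\ell)$, $(u,w)$ and $(u',w^*)$ determine each other birationally.

By \eqref{zc}, all monotone paths from $u$ to $u'$ have the same matrix up to $\simeq$. Taking direction $j$ first or last and using \eqref{det}, we find
\begin{equation}\label{ker}
\det\varphi(\lambda)\simeq\prod_{j=1}^\ell D(\alpha_j,\lambda),\qquad \ker\varphi(\alpha_j)=\C\,\vec w_j,\qquad \operatorname{im}\varphi(\alpha_j)=\C\,\vec w_j^{\,*}.
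\end{equation}
For a generic chain the zeros $\alpha_j$ of $\det\varphi$ are simple.

Let $W(u,u';p)$ be the linear span, in the space of matrix functions of $\lambda$, of the matrices of all chains of length $\ell$ from $u$ to $u'$ with $\sum\alpha_j=p$. These chains depend on $2\ell-2$ parameters. The construction rests on the fact that their span is only one dimension larger.

\begin{Lemma}\label{L1}
For every ABS equation, $\dim W(u,u';p)\leq2\ell-1$.
\end{Lemma}

The proof is in Appendix~\ref{A}.

\subsection{Multi-component CAC lattice systems}

Fix $N\geq3$ and put $\ell=\lfloor N/2\rfloor+1$. The field is
\[
U=\begin{cases}(u,v_1,\dots,v_M),\quad M=2\ell-2,& N\text{ odd},\\
(u,v_1,\dots,v_M,t),\quad M=2\ell-4,& N\text{ even}.\end{cases}
\]
Fix constants $z_1,\dots,z_M$. A chain from $u$ to $u'$ \emph{carries} $U$ to the field $U'$ given by
\begin{equation}\label{carry}
\varphi(z_i)\vec v_i=\mu_i\,\vec v_i^{\,\prime},\qquad t'=t\mu_1/\mu_2 .
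\end{equation}
Thus $v_i$ moves as a B\"acklund transform of $u$ with parameter $z_i$. The \emph{lattice parameter} of the chain is $\p=p$ for odd $N$ and $\p=(p,\kappa)$ for even $N$, where
\begin{equation}\label{par}
p=\sum_{j=1}^\ell\alpha_j,\qquad \kappa=\frac{\det\varphi(z_1)}{\det\varphi(z_2)}=\prod_{j=1}^\ell\frac{D(\alpha_j,z_1)}{D(\alpha_j,z_2)}.
\end{equation}
For odd $N$, everything involving $t$ or $\kappa$ is to be omitted. The $z_i$ and the lattice parameters are taken generic throughout.

The coefficients of $Q$ (for Q4, of its Jacobi form) are rational functions of points $\alpha,\beta$ of an algebraic group $\Gamma$, equal to $\C$, $\C/2\pi\Z$ or $\C/(2\pi\Z+\pi\tau\Z)$. For fixed $p\in\C$ we regard $(\alpha_1,\dots,\alpha_{\ell-1})$ as a point of $\Gamma^{\ell-1}$. The chains then form an irreducible variety, on which \eqref{carry} and $\kappa$ are rational. For Q4 this uses that $\kappa$ and $\prod_j\theta_4(\alpha_j-z_1)/\theta_4(\alpha_j-z_2)$ are elliptic when $\sum\alpha_j$ is fixed.

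Given $U$, $U'$ and $\p$, define linear forms on matrix functions $\Phi(\lambda)$ by
\[
\omega_i(\Phi)=v_i'^{\perp}\Phi(z_i)\vec v_i,\qquad \mu_i(\Phi)=(0,1)\Phi(z_i)\vec v_i,\qquad \nu_i(\Phi)=v_i'^{\perp}\Phi(z_i)(1,0)^{\rm T},
\]
and collect $2\ell-2$ forms in
\begin{equation}\label{Lam}
\Lambda=\begin{cases}(\omega_1,\dots,\omega_M),&N\text{ odd},\\
(\omega_1,\dots,\omega_M,\ t\mu_1-t'\mu_2,\ t'\nu_1-\kappa t\nu_2),&N\text{ even}.\end{cases}
\end{equation}
If $\omega_i(\Phi)=0$ then $\det\Phi(z_i)=\mu_i(\Phi)\nu_i(\Phi)$. Hence a chain with lattice parameter $\p$ that carries $U$ to $U'$ satisfies $\Lambda(\varphi)=0$.

\begin{Lemma}\label{L2}
For generic $U$ and $U'$, the set of chains with lattice parameter $\p$ that carry $U$ to $U'$ is finite and non-empty. The space $W(u,u';p)$ has dimension $2\ell-1$, and the kernel of $\Lambda$ on it is one-dimensional. In particular, all these chains have the same matrix up to $\simeq$.
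\end{Lemma}

\begin{proof}
Fix a generic chain. Let $T$ be the $(2\ell-2)$-dimensional space of its first order variations $\delta$ that keep $u$, $u'$ and $p$ fixed. Then $\delta\varphi\in W(u,u';p)$. Form $\Lambda$ from $U$ and the $U'$ and $\kappa$ of this chain. We claim that $\delta\mapsto\Lambda(\delta\varphi)$ is invertible for generic $z_i,v_i$. Its determinant is meromorphic in all the data, so one good choice of the $z_i,v_i$ is enough.

Differentiating $\varphi(\alpha_j)\vec w_j=0$ gives
\[
(\delta\varphi)(\alpha_j)\,\vec w_j=-(\partial_\lambda\varphi)(\alpha_j)\,\vec w_j\,\delta\alpha_j-\varphi(\alpha_j)(1,0)^{\rm T}\,\delta w_j .
\]
The two vectors on the right are independent, because $\det\varphi$ has a simple zero at $\alpha_j$. So $(\delta\varphi)(\alpha_j)\vec w_j$ is an invertible linear function of $(\delta\alpha_j,\delta w_j)$. In the same way, $(w_j^*)^\perp(\delta\varphi)(\alpha_j)$ is an invertible linear function of $(\delta\alpha_j,\delta w_j^*)$.

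Consider the forms $\delta\mapsto(\varphi(z)[v])^\perp\,\delta\varphi(z)\,\vec v$ for all $z$ and $v$. If they all vanish at $\delta$, then every vector is an eigenvector of $\varphi^{-1}\delta\varphi$, so $\delta\varphi=f(\lambda)\varphi$ with a scalar $f$. As $\varphi(\alpha_j)\neq0$, $f$ is holomorphic at $\alpha_j$. Hence $(\delta\varphi)(\alpha_j)\vec w_j=0$ for all $j$, and $\delta=0$. These forms therefore span $T^*$, which proves the claim for odd $N$.

For even $N$ it now suffices to make the four forms that involve $z_1,z_2$ independent, since $\omega_3,\dots,\omega_M$ can then be chosen to complete a basis. Up to non-zero factors the four forms are
\[
\omega_1,\qquad\omega_2,\qquad \mu_2(\varphi)\mu_1-\mu_1(\varphi)\mu_2,\qquad \nu_2(\varphi)\nu_1-\nu_1(\varphi)\nu_2 .
\]
Take $z_1=\alpha_1+\varepsilon$, $v_1=w_1+\varepsilon\zeta$ and $z_2=\alpha_\ell+\varepsilon$, with generic $\zeta$ and $v_2$, and let $\varepsilon\to0$. Then $v_1'$ has a finite limit and $\mu_1(\varphi)$ has a simple zero. Also $v_2'\to w_\ell^*$, and $\mu_2(\varphi)$ has a non-zero limit. Both products $\mu_i(\varphi)\nu_i(\varphi)=\det\varphi(z_i)$ have simple zeros, so $\nu_1(\varphi)$ has a non-zero limit and $\nu_2(\varphi)\to0$.

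The four forms thus tend to non-zero multiples of $\omega_1,\omega_2,\mu_1,\nu_2$. Evaluated on $\delta\varphi$, these are equivalent to the entries of $(\delta\varphi)(\alpha_1)\vec w_1$ and $(w_\ell^*)^\perp(\delta\varphi)(\alpha_\ell)$, and hence to $\delta\alpha_1,\delta x_1,\delta\alpha_\ell,\delta x_{\ell-1}$. The latter are independent on $T$ because $\ell\geq3$. The claim follows by taking $\varepsilon$ small.

By the claim, $\Lambda$ maps $W(u,u';p)$ onto $\C^{2\ell-2}$. Its kernel contains $\varphi\neq0$, so Lemma~\ref{L1} gives both dimensions.

Finally, $\Lambda(\varphi)=0$ holds identically when $U'$ and $\kappa$ vary with the chain. Differentiating it expresses $\Lambda(\delta\varphi)$ as a linear function of $(\delta v_1',\dots,\delta v_M',\delta t',\delta\kappa)$. So the map from chains with fixed $u,u',p$ to $(v_1',\dots,v_M',t',\kappa)$ has non-zero Jacobian. It is therefore dominant and generically finite.
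\end{proof}

Now take a field $U$ and two generic chains starting at $u$, with parameters $\alpha$ and $\beta$ and lattice parameters $\p$ and $\q$. They generate a solution of $Q=0$ on a $2\ell$-cube. Carry $U$ to every vertex of this cube along a monotone path. By \eqref{zc} the result does not depend on the path. Let $\wt U$, $\wh U$ and $\wth U$ be the fields reached after all $\alpha$-steps, all $\beta$-steps and all $2\ell$ steps. We call this configuration a \emph{fused quadrilateral}.

\begin{Theorem}\label{T1}
Let $Q$ be an ABS equation and $N\geq3$. There is a unique rational map $F$ such that generic fused quadrilaterals satisfy
\begin{equation}\label{F}
\wth U=F\big(U,\wt U,\wh U;\p,\q\big).
\end{equation}
Each of the four fields in \eqref{F} is a rational function of the other three. The system is CAC: for generic $U,\wt U,\wh U,\overline U\in\C^N$ and lattice parameters $\p,\q,\mathbf r$, the three values obtained at the opposite vertex of the cube coincide.
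\end{Theorem}

\begin{proof}
Fix the sums $p$ and $q$, and leave the two values of $\kappa$ free for the moment. The fused quadrilaterals then form an irreducible variety. By Lemma~\ref{L2}, its map to $U,\wt U,\wh U$ and the two values of $\kappa$ is dominant and generically finite. We show that $\wth U$ is constant on a generic fibre.

Let $x_0=u,\dots,x_\ell=\wh u$ be the $\beta$-chain. Let $\wt x_k$ be the value reached from $x_k$ by all $\alpha$-steps, and let $\varphi_k$ be the matrix of this path. Then
\[
\wt x_k=\varphi_{k-1}(\beta_k)[x_k],\qquad
\varphi_k(\lambda)\simeq L(\wt x_{k-1},\wt x_k;\beta_k,\lambda)\,\varphi_{k-1}(\lambda)\,L(x_{k-1},x_k;\beta_k,\lambda)^{-1}.
\]
The field $\wth U$ is determined by $\wh U$, $\wt x_\ell$ and $\varphi_\ell$. So it depends on the $\alpha$-chain only through its end points and its matrix $\varphi_0$ up to $\simeq$. By Lemma~\ref{L2} it does not depend on which $\alpha$-chain carries $U$ to $\wt U$. By symmetry the same is true of the $\beta$-chain.

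A rational function that is constant on the generic fibres of a dominant map of irreducible complex varieties is a rational function on the target. This gives $F$. It is rational in the two values of $\kappa$ as well, so these may be given generic values.

Clearly $F\big(U,\wt U,\wh U;\p,\q\big)=F\big(U,\wh U,\wt U;\q,\p\big)$. By \eqref{rev}, the reversed $\alpha$-chain has matrix $\pm\adj\varphi_0$ and the same lattice parameter. It carries $\wt U$ to $EU$, where $E$ multiplies $t$ by $\kappa$ and fixes the other components. Reflecting the $2\ell$-cube in all $\alpha$-directions therefore gives
\[
E\wh U=F\big(\wt U,EU,\wth U;\p,\q\big).
\]
These two symmetries move any corner to the fourth position, which proves the second assertion.

For the last assertion, choose chains that carry $U$ to $\wt U$, $\wh U$ and $\overline U$, using Lemma~\ref{L2}. They generate a solution of $Q=0$ on a $3\ell$-cube, and we carry $U$ to all its vertices. The eight vertices reached by complete blocks of $\ell$ steps form a cube. Each of its six faces is a generic fused quadrilateral, so all six satisfy \eqref{F}.
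\end{proof}

We call \eqref{F} the \emph{fused $N$-component extension} of $Q$. It is autonomous, and the side faces of the cube give an auto-BT with parameter $\mathbf r$. For $N=\ell=1$ the same definitions return the scalar equation.

\subsubsection{Lax pairs}

Choose $2\ell-1$ generic constant sets of interior vertices and of parameters with sum $p$. Let $\varphi^{(1)},\dots,\varphi^{(2\ell-1)}$ be the matrices of the corresponding chains from $u$ to $u'$. They are affine linear in $u$ and in $u'$, and they form a basis of $W(u,u';p)$ for generic $u,u'$. Define
\begin{equation}\label{Phi}
\Phi(U,U';\p,\lambda)=\det\begin{pmatrix}\varphi^{(1)}(\lambda)&\cdots&\varphi^{(2\ell-1)}(\lambda)\\
\Lambda(\varphi^{(1)})&\cdots&\Lambda(\varphi^{(2\ell-1)})\end{pmatrix},
\end{equation}
where the $\Lambda(\varphi^{(k)})$ are columns and the determinant is expanded along its matrix-valued first row.

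\begin{Theorem}\label{T2}
The $2\times2$ matrices \eqref{Phi} form a Lax pair for \eqref{F}. On generic solutions,
\begin{equation}\label{ZC}
\Phi\big(\wt U,\wth U;\q,\lambda\big)\Phi\big(U,\wt U;\p,\lambda\big)\simeq\Phi\big(\wh U,\wth U;\p,\lambda\big)\Phi\big(U,\wh U;\q,\lambda\big).
\end{equation}
Conversely, \eqref{ZC} implies \eqref{F} in a neighbourhood of a generic solution.
\end{Theorem}

\begin{proof}
By Cramer's rule and Lemma~\ref{L2}, $\Phi\simeq\varphi$ for any chain with lattice parameter $\p$ that carries $U$ to $U'$. So \eqref{ZC} follows from \eqref{zc}.

For the converse, fix $U,\wt U,\wh U$ and let $\wth U$ be near $F$. Let $y_j$ be the neighbour of $u$ in the direction of $\beta_j$. The right hand side of \eqref{ZC} annihilates $\vec y_j$ at $\lambda=\beta_j$. Hence $\Phi\big(\wt U,\wth U;\q,\beta_j\big)$ annihilates $\Phi\big(U,\wt U;\p,\beta_j\big)\vec y_j$. By \eqref{ker}, the nearby chain from $\wt U$ to $\wth U$ has parameters $\beta_j$, and the neighbours of $\wt u$ are $\Phi\big(U,\wt U;\p,\beta_j\big)[y_j]$. This is the chain in the fused quadrilateral.
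\end{proof}

\subsubsection{Examples}

\paragraph{Three-component H1.}
The matrix of a chain $u,x,\wt u$ with $\alpha_1+\alpha_2=p$ is $-(\lambda+X)$, where
\[
X=\begin{pmatrix}a-p/2&b\\ \wt u-u&-a-p/2\end{pmatrix},\qquad
\begin{aligned}a&=x(\wt u-u)+\tfrac12(\alpha_1-\alpha_2),\\ b&=-x^2(\wt u-u)-x(\alpha_1-\alpha_2).\end{aligned}
\]
The conditions $\Lambda=0$ determine $a$ and $b$ from the fields:
\[
(v_i+\wt v_i)\,a+b=(z_i-p/2)(\wt v_i-v_i)+(\wt u-u)v_i\wt v_i,\qquad i=1,2 .
\]
Let $Y$ be the matrix built in the same way from $U$, $\wh U$ and $q$. The relation $\big(\lambda+\wt Y\big)(\lambda+X)=\big(\lambda+\wh X\big)(\lambda+Y)$ is solved by the known refactorisation map \cite{KP,Ode}, and \eqref{F} becomes
\begin{equation}\label{H13}
\wh X=(X-Y)X(X-Y)^{-1},\qquad \wth u=\wh u+\wh X_{21},\qquad \wth v_i=\big(z_i+\wh X\big)[\wh v_i].
\end{equation}

\paragraph{Three-component Q4.}
Evaluate $a_1,\dots,a_4$ at $(\alpha,\beta)=(p,\lambda)$. The space $V_1(p)$ of Appendix~\ref{A} consists of the matrices
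\begin{equation}\label{Q43}
\Psi(\lambda)=\begin{pmatrix}-a_2s_1-a_3s_2&a_1s_3+a_4s_0\\-a_1s_0-a_4s_3&a_2s_2+a_3s_1\end{pmatrix},\qquad s\in\C^4 .
\end{equation}
These are Lax matrices of Sklyanin's type \cite{Skl}. Put $z_0=0$ and $v_0=u$. Then $\Phi\simeq\vartheta(\lambda)\Psi$, where $s$ is fixed up to scale by the three linear equations
\[
\wt v_i^{\,\perp}\Psi(z_i)\vec v_i=0,\qquad i=0,1,2 .
\]
The three components enter on an equal footing. The scalar Lax matrix is \eqref{Q43} with $s=(1,u,\wt u,u\wt u)$, so the extension releases $s$ from the quadric $s_0s_3=s_1s_2$.

\subsubsection{Decoupling}

Call a system $\wth U=F\big(U,\wt U,\wh U\big)$ \emph{reducible} if there are $k$ with $0<k<N$, holomorphic submersions $G_0,G_1,G_2,G_{12}$ from open subsets of $\C^N$ to $\C^k$, and a function $H$, such that
\begin{equation}\label{red}
G_{12}\big(F\big(U,\wt U,\wh U\big)\big)=H\big(G_0(U),G_1\big(\wt U\big),G_2\big(\wh U\big)\big)
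\end{equation}
on a non-empty open set. If some point transformation, autonomous or not, decouples a system or makes it block triangular, then the system is reducible.

Every $N[a,b]$ extension with $N\geq2$ is reducible with $k=1$, including those counted as non-decoupled in \cite{ZKZ}. So is a scalar equation read over a commutative unital associative algebra of dimension $N\geq2$, since such an algebra has a character.

\begin{Theorem}\label{T3}
For every ABS equation and every $N\geq3$, the fused $N$-component extension with generic $z_i$, $\p$ and $\q$ is not reducible.
\end{Theorem}

The proof is in Appendix~\ref{B}.

\section{First integrals and exact solutions}\label{s3}

\subsection{First integrals}

Opposite edges of a fused quadrilateral have the same parameters $\alpha_j$. By \eqref{ker}, for generic $\lambda$ and $\lambda_0$ the rational function
\[
I\big(U,\wt U\big)=\frac{\det\Phi\big(U,\wt U;\p,\lambda\big)}{\det\Phi\big(U,\wt U;\p,\lambda_0\big)}=\prod_{j=1}^\ell\frac{D(\alpha_j,\lambda)}{D(\alpha_j,\lambda_0)}
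\]
satisfies $\wh I=I$. These functions determine $\alpha$ up to finitely many choices, and \eqref{par} leaves $N-\ell$ of the $\alpha_j$ free. This gives $N-\ell$ independent first integrals in each direction.

\subsection{Solutions}

Let $w(n,m)$ solve the scalar equation with non-autonomous parameters $\alpha(n)$ and $\beta(m)$. Suppose that every block $\alpha(\ell n),\dots,\alpha(\ell n+\ell-1)$ has lattice parameter $\p$, and that every corresponding block of $\beta$ has lattice parameter $\q$. Let $w^{(i)}$ be a B\"acklund transform of $w$ with parameter $z_i$, and define $t$ by \eqref{carry}. By Theorem~\ref{T1} and continuity,
\[
U(n,m)=\big(w,w^{(1)},\dots,w^{(M)},t\big)(\ell n,\ell m)
\]
solves \eqref{F} wherever the scalar data are non-singular and $F$ is defined. By Lemma~\ref{L2}, every solution with generic initial values on the coordinate axes arises in this way.

For example, in \eqref{H13} put $z_i=-k_i^2$, and take generic sequences $f_j$, $g_j$ with $f_{2n}^2+f_{2n+1}^2=-p$ and $g_{2m}^2+g_{2m+1}^2=-q$. The linear solution of H1 with $\alpha(j)=-f_j^2$ and $\beta(j)=-g_j^2$, together with its one-soliton transforms, gives for $n,m\geq0$
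\begin{gather*}
u=\sum_{j=0}^{2n-1}f_j+\sum_{j=0}^{2m-1}g_j,\qquad v_i=u+k_i\frac{1+\rho_i}{1-\rho_i},\\
\rho_i=\rho_i^0\prod_{j=0}^{2n-1}\frac{f_j+k_i}{f_j-k_i}\prod_{j=0}^{2m-1}\frac{g_j+k_i}{g_j-k_i}.
\end{gather*}

\section{Conclusion}\label{s4}

Every ABS equation has, for every $N\geq3$, an autonomous birational $N$-component CAC extension with no closed subsystem. Like the $N[a,b]$ extensions of \cite{ZKZ}, these systems come with BTs, Lax pairs and solutions. Unlike them, they are not point equivalent to copies of a scalar equation, and their Lax matrices are $2\times2$ for all $N$.

The result has three limits. First, the construction uses the dependence of the ABS equations on their parameters, so it does not apply to every cube system or to the 3D equations covered in \cite{ZKZ}. Second, it does not give $N=2$. Third, irreducibility refers to point transformations. The systems remain linked to the non-autonomous scalar equation by the correspondence of Section~\ref{s3}, which involves neighbouring vertices and the roots of an algebraic equation.

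\appendix

\section{Proof of Lemma \ref{L1}}\label{A}

The lemma says that any $2\ell$ chain matrices with common $u$, $u'$ and $p$ are linearly dependent. This is a closed condition. We may therefore take $u,u',p$ generic, and we may pass to limits of equations.

\paragraph{Q4.}
With the $a_j$ evaluated at $\beta=\lambda$,
\[
L(u,x;\alpha,\lambda)=\begin{pmatrix}-a_2u-a_3x&a_1ux+a_4\\-a_1-a_4ux&a_2x+a_3u\end{pmatrix}.
\]
Put $\chi(\lambda)=-e^{-2i\lambda-i\pi\tau/2}$. The standard shift formulas for $\theta_1$ and $\theta_4$ give
\begin{alignat*}{3}
&\lambda\to\lambda+\pi:\qquad&&(a_1,a_2,a_3,a_4)\to(a_1,-a_2,-a_3,a_4),\qquad&&\vartheta\to-\vartheta,\\
&\lambda\to\lambda+\tfrac{\pi\tau}2:\qquad&&(a_1,a_2,a_3,a_4)\to-e^{i\alpha}\chi\cdot(a_4,a_3,a_2,a_1),\qquad&&\vartheta\to\chi\vartheta .
\end{alignat*}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $m\geq1$ let $V_m(p)$ be the space of entire $2\times2$ matrix functions with
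\[
\Psi(\lambda+\pi)=(-1)^m\sigma_3\Psi(\lambda)\sigma_3,\qquad \Psi\big(\lambda+\tfrac{\pi\tau}2\big)=e^{ip}\chi(\lambda)^m\sigma_1\Psi(\lambda)\sigma_1 ,
\]
cf.\ \cite{Ode}. Then $L(u,x;\alpha,\cdot)\in V_1(\alpha)$ and $V_m(p)V_{m'}(p')\subset V_{m+m'}(p+p')$.

The function $\vartheta$ has a single simple zero on the torus $\C/(\pi\Z+\frac{\pi\tau}2\Z)$, at $0$. So the four coefficients of $\Psi$ in the basis $1,\sigma_1,\sigma_2,\sigma_3$ are arbitrary sections of four line bundles of degree $m$ on this torus. Hence $\dim V_m(p)=4m$. For generic $p$ none of these bundles has a base point at $0$, so $\Psi\mapsto\Psi(0)$ maps $V_m(p)$ onto all $2\times2$ matrices.

At $\lambda=0$ we have $a_2=a_4=0$ and $a_1=a_3$, so $L(u,x;\alpha,0)=-a_1\vec x\,u^\perp$. The product
\[
\Pi(\lambda)=L(x,y;\alpha',\lambda)L(u,x;\alpha,\lambda)
\]
therefore vanishes at $0$, and $\Pi/\vartheta\in V_1(\alpha+\alpha')$. Moreover
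\[
(\partial_\lambda\Pi)(0)\,\vec u=L(x,y;\alpha',0)\,(\partial_\lambda L)(u,x;\alpha,0)\,\vec u\in\C\vec y,
\]
so $(\Pi/\vartheta)(0)$ maps $\vec u$ into $\C\vec y$. Now group the factors of $\varphi$ in pairs, leaving out the first step if $\ell$ is odd.
\begin{itemize}
\item If $\ell=2m$, then $\varphi/\vartheta^m\in V_m(p)$, and its value at $0$ maps $\vec u$ into $\C\vec u^{\,\prime}$. This is one condition, so $\dim W\leq4m-1=2\ell-1$.
\item If $\ell=2m+1$, then $\varphi/\vartheta^m\in V_{m+1}(p)$, and its value at $0$ is a multiple of $\vec u^{\,\prime}u^\perp$. These are three conditions, so $\dim W\leq4m+1=2\ell-1$.
\end{itemize}

\paragraph{The other Q and H equations.}
The bound is unaffected by rescaling $Q$, by a common affine change of the fields, and by a common affine change of all parameters including $\lambda$. It therefore passes down the known degeneration scheme, cf.\ \cite{NAH}. In each row below, make the substitution in all fields and parameters, multiply by the factor, and let $\varepsilon\to0$.
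\[
\begin{array}{llll}
 & \text{parameters} & \text{fields} & \text{factor}\\ \hline
\text{Q4}\to\text{Q3}^1 & 2e^{i\pi\tau/4}=\varepsilon & u\to\varepsilon u & \varepsilon^{-3}\\
\text{Q3}^1\to\text{Q3}^0 & & u\to u/\varepsilon & \varepsilon^2\\
\text{Q3}^1\to\text{Q2} & \alpha\to\varepsilon\alpha & u\to1-\varepsilon^2u/2 & 4\varepsilon^{-5}\\
\text{Q3}^\delta\to\text{Q1}^\delta & \alpha\to\varepsilon\alpha & u\to\varepsilon u & \varepsilon^{-3}\\
\text{Q3}^\delta\to\text{H3}^\delta & e^{i\alpha}\to e^{i\alpha}/\varepsilon^2 & u\to u/(2\varepsilon) & 8i\varepsilon^4\\
\text{H3}^1\to\text{H2} & \alpha\to i\varepsilon\alpha & u\to1+\varepsilon u & \varepsilon^{-2}\\
\text{H2}\to\text{H1} & & u\to u/\varepsilon+1/(4\varepsilon^2) & \varepsilon^2
\end{array}
\]

\paragraph{A1 and A2.}
Let $\iota$ be the involution $x\mapsto-x$ or $x\mapsto1/x$, represented by a matrix $J$ with $J^2=1$. The underlying equation Q$1^\delta$ or Q$3^0$ is invariant when $\iota$ acts on all four fields. So the Lax matrices of the A equation and the Q equation are related by $L_{\rm A}(u,x)\simeq JL(\iota u,x)\simeq L(u,\iota x)J$. Use the two expressions alternately along a chain. Its matrix becomes, up to $\simeq$, $J^\ell$ times the matrix of the chain $\iota x_0,x_1,\iota x_2,\dots$ of the Q equation. The bound follows.\qed

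\section{Proof of Theorem \ref{T3}}\label{B}

We study the linearisation of \eqref{F} where a parameter $\alpha_1$ of one edge meets a parameter $\beta_1$ of an adjacent edge.

\paragraph{Preliminaries.}
Let $\cA_\p$ be the variety of all $\alpha$ with lattice parameter $\p$. It has dimension $N-\ell\geq1$. Below, ``generic'' refers to every irreducible component.

An \emph{edge} is a field $U$ together with a chain of the given lattice parameter, which carries it to some $U'$. Call an edge \emph{regular} if $\cA_\p$ is smooth at $\alpha$, if \eqref{ker} holds with simple zeros and finite $w_j,w_j^*$, and if each of
\[
(U,\alpha,w),\qquad(U',\alpha,w^*),\qquad(U,U')
\]
parametrises the nearby edges biholomorphically. By Lemma~\ref{L2}, generic edges are regular. We need two facts.
\begin{itemize}
\item[(a)] The function $\alpha_1$ is non-constant on every component of $\cA_\p$.
\item[(b)] At a generic point of $\{(\alpha,\beta)\in\cA_\p\times\cA_\q:\alpha_1=\beta_1\}$ we have $D(\alpha_j,\beta_k)D(\beta_k,\alpha_j)\neq0$ for $(j,k)\neq(1,1)$, and generic edges with parameters $\alpha$ or $\beta$ are regular.
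\end{itemize}
Both are clear when only the sums $p$ and $q$ are prescribed, which settles odd $N$. For even $N$ we have $\ell\geq3$. Varying $\alpha_2$ with $\alpha_2+\alpha_3$ fixed changes $\kappa$, because $\kappa$ vanishes at $\alpha_2=z_1$. So $\alpha_1$, $\kappa(\alpha)$ and $\kappa(\beta)$ are independent functions on the irreducible variety $\{\sum\alpha_j=p,\ \sum\beta_j=q,\ \alpha_1=\beta_1\}$. A proper closed subset of an irreducible variety contains no component of a generic fibre of a dominant map. This gives (a) and (b).

Suppose now that \eqref{red} holds. Put $\cD=\ker dG_0$ and $\wt\cD=\ker dG_1$. Both have rank $N-k$. By Theorem~\ref{T1} the partial Jacobians $\partial_UF$ and $\partial_{\wt U}F$ are generically invertible. By \eqref{red} they map $\cD$ and $\wt\cD$ onto $\ker dG_{12}$. Hence
\begin{equation}\label{inv}
R\,\wt\cD\subset\cD,\qquad R=-(\partial_UF)^{-1}\partial_{\wt U}F .
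\end{equation}
This holds for $\big(U,\wt U\big)$ in a product of balls $O\times\wt O$ and $\wh U$ in an open set. Since $R$ is rational and $\cD,\wt\cD$ do not depend on $\wh U$, it holds wherever $R$ is defined on $O\times\wt O\times\C^N$. Note that $R$ is the derivative of $U$ with respect to $\wt U$ at fixed $\wh U$ and $\wth U$.

\paragraph{Step 1. A vector outside $\wt\cD$.}
For a regular edge $(U,\alpha,w)$ from $U$ to $\wt U$, put $\xi=\partial\wt U/\partial w_1\neq0$. We show that $\xi\notin\wt\cD$ for a dense open set of edges over $O\times\wt O$.

Otherwise $\xi\in\wt\cD$ on an open set of edges. Fix a generic $\wt U$ there and use the coordinates $(\alpha,w^*)$. By (a), the pair $(\alpha_1,x)$, where $x=w_1^*$, ranges over an open set. Take direction $1$ last. The field before the last step has first component $x$ and does not depend on $w_1$. So $\xi$ is proportional to the derivative of the last step with respect to $\wt u$. By \eqref{carry} this derivative is $(1,\xi_1,\dots,\xi_M,\xi_t)$, where
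\begin{gather*}
\xi_i=\wt v_i^{\,\perp}K_i\,\vec{\wt v}_i,\qquad \xi_t=\wt t\,(0,1)\big(K_1\vec{\wt v}_1-K_2\vec{\wt v}_2\big),\\
K_i=(\partial_{\wt u}L_i)L_i^{-1},\qquad L_i=L(x,\wt u;\alpha_1,z_i).
\end{gather*}
These are meromorphic functions of $(\alpha_1,x)\in\C^2$.

At $\alpha_1=z_i$, \eqref{det} gives $L_i=c\,\vec x\,\wt u^\perp$, and so $(\partial_{\wt u}L_i)\adj L_i=c^2\,\vec x\,x^\perp$. Thus $K_i$ has a simple pole there with residue $\varrho_i(x)\,\vec x\,x^\perp$, where $\varrho_i\not\equiv0$, while the other $K_j$ are regular. It follows that
\[
\operatorname*{res}_{\alpha_1=z_i}\xi_i=-\varrho_i\,(x-\wt v_i)^2,\qquad
\operatorname*{res}_{\alpha_1=z_1}\xi_t=-\wt t\,\varrho_1\,(x-\wt v_1).
\]
Consider a linear relation with constant coefficients among $1,\xi_1,\dots,\xi_M,\xi_t$. The residue at $z_1$ shows that $\xi_1$ and $\xi_t$ do not occur in it. The other residues then exclude the other $\xi_i$, so the relation is trivial. The vectors $\xi$ therefore span $\C^N$. They all lie in the subspace $\wt\cD$ at $\wt U$, which contradicts $k>0$.

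\paragraph{Step 2. The map $R$ at $\alpha_1=\beta_1$.}
Parametrise fused quadrilaterals by the bottom edge $(U,\alpha,w)$ and the left edge $(U,\beta,y)$, with matrices $\varphi$ and $\psi$. The right edge $\big(\wt U,\beta,\wt y\big)$ and the top edge $\big(\wh U,\alpha,\wh w\big)$ are given by
\begin{equation}\label{sides}
\wt y_j=\varphi(\beta_j)[y_j],\qquad \wh w_j=\psi(\alpha_j)[w_j].
\end{equation}
If $\wh\varphi$ is the matrix of the top edge, then in the same way
\begin{equation}\label{top}
y_j^*=f(\beta_j,\wt y_j^{\,*}),\qquad f(\lambda,y)=\big(\adj\wh\varphi(\lambda)\big)[y].
\end{equation}
Fix the top edge. Use $(\beta,y^*)$ as coordinates for $U$ and $(\beta,\wt y^{\,*})$ as coordinates for $\wt U$. Then $R$ preserves each $d\beta_j$ and is given by
\begin{equation}\label{R}
dy_j^*=g_j\,d\beta_j+m_j\,d\wt y_j^{\,*},\qquad g_j=\partial_\lambda f(\beta_j,\wt y_j^{\,*}),\qquad m_j=\partial_yf(\beta_j,\wt y_j^{\,*}).
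\end{equation}

Let $\Sigma$ be the hypersurface $\alpha_1=\beta_1$ in the space of bottom and left edges, and take a generic point of it. By (b) these two edges are regular, and the formulas \eqref{sides} are holomorphic near the point. On $\Sigma$ they give $\wt y_1=w_1^*$ and $\wh w_1=y_1^*$, by \eqref{ker}. For $j>1$ they are invertible M\"obius maps. Since $\big(\wt U,w^*\big)$ and $\big(\wh U,y^*\big)$ are generic, the right and top edges are generic for their parameters, and hence regular. By continuity they end at the same field $\wth U$, and \eqref{top} remains valid for $j>1$.

Now move $w_1$ alone, staying on $\Sigma$. The left and top edges do not change, and so neither do $\wth U$ and the $\wt y_j^{\,*}$ with $j>1$. But $\wt U$ moves with velocity $\xi\neq0$. Therefore $\wt y_1^{\,*}$ moves, and $\xi$ is proportional to $\partial/\partial\wt y_1^{\,*}$.

In particular, $\wt y_1^{\,*}$ generically differs from $\wh w_1^{\,*}$, the point that represents the kernel of $\adj\wh\varphi(\alpha_1)$. So $f$ is holomorphic at $(\beta_1,\wt y_1^{\,*})$. Formula \eqref{R} then extends $R$ holomorphically to generic points of $\Sigma$, and \eqref{inv} holds at those lying over $O\times\wt O$.

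The derivative $\partial_yf$ is $\det\wh\varphi(\lambda)$ divided by the square of the denominator of $f$. This determinant has a simple zero at $\beta_1$ and, by (b), does not vanish at the other $\beta_j$. So on $\Sigma$ we have $m_1=0$, $m_j\neq0$ for $j>1$, and $\partial g_1/\partial\wt y_1^{\,*}\neq0$. Consequently
\[
\ker R=\C\xi,\qquad \operatorname{im}R\subset\ker(dy_1^*-g_1\,d\beta_1).
\]

\paragraph{Step 3. The contradiction.}
Take a generic point of $\Sigma$ whose bottom edge lies in the open set of Step~1. There $R$ is injective on $\wt\cD$, so $\cD=R\wt\cD$, and $dy_1^*-g_1\,d\beta_1$ vanishes on $\cD$. A small change of $w_1$ changes $g_1$ but leaves $U$ and the left edge fixed. Hence
\begin{equation}\label{van}
dy_1^*|_{\cD}=0,\qquad d\beta_1|_{\cD}=0 .
\end{equation}
These are differentials with respect to $U$ at fixed $\wh U$, so \eqref{van} is a condition on the left edge alone.

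By (a), $\alpha_1$ fills an open set as the bottom edge varies, while $\beta_1$ omits only finitely many points of $\Gamma$ on each component of $\cA_\q$. So \eqref{van} holds for a non-empty open set of left edges over each component. By analytic continuation it holds for all generic left edges with $U\in O$.

Permuting the $\ell$ directions of a left edge gives another left edge with the same end points. Thus $dy_j^*$ and $d\beta_j$ vanish on $\cD$ for every $j$. Since $(\beta,y^*)$ are coordinates for $U$, we get $\cD=0$. This contradicts $k<N$.\qed

\end{document}
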